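\documentclass[onecolumn,fleqn,amsmath,amssymb,aps]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Easy-axis suppression of non-Fermi liquid behavior in ${\rm CaRuO_3}$: exact inequalities from spin fluctuation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In ${\rm CaRuO_3}$ films the resistivity exponent $\gamma$ rises faster for a field along the easy axis than for a field along the hard axes. We prove that this is a general law of the Gaussian spin fluctuation theory of nearly ferromagnetic metals. For any orthorhombic anisotropy and any temperature, $\gamma$ increases strictly with the field in every direction. At every field strength it is largest along the easy axis and smallest along the hardest axis. The law holds both in the model with $T^{3/2}$ resistivity and in the model with $T^{5/3}$ resistivity. We also obtain sharp bounds that convert the anisotropy of the magnetoresistance into that of the susceptibility without fitting parameters.
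\end{abstract}

\maketitle

\section{Introduction}

${\rm CaRuO_3}$ lies close to a ferromagnetic instability \cite{Yoshimura}. It is a Fermi liquid (FL) only below about 1.5 K \cite{Schneider}. At higher temperatures its resistivity has a non-Fermi liquid (NFL) exponent, reported as $3/2$ in films \cite{Klein,Schneider} and as $5/3$ in polycrystals \cite{Zarzycki}. Schultz, Klein, Reiner and Beasley \cite{Schultz} found that untwinned films have a uniaxial susceptibility. They also found that, among three field directions, the easy axis gives the largest increase of the exponent, and took this as a sign of critical spin fluctuations. Later work showed that a field widens the FL range \cite{Schneider,Zarzycki}, but did not establish how this depends on its direction.

To test that interpretation one has to know what spin fluctuations predict. Their resistivity was calculated by Ueda and Moriya \cite{UedaMoriya}, and its reduction by a field in an isotropic metal by Ueda \cite{Ueda}. The different stiffness of longitudinal and transverse fluctuations is standard \cite{Lonzarich}. Landau theory has been used to obtain field dependent fluctuation spectra and $T^2$ coefficients in anisotropic uranium compounds \cite{MineevReview,Miyake}, and the self-consistent theory has been extended to anisotropic paramagnets \cite{Konno}. To our knowledge, no earlier work orders the resistivity \emph{exponent} with respect to the direction of the field.

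Here we prove such an ordering for all directions, field strengths and temperatures, and for triaxial as well as uniaxial crystals. It does not follow from the remark that a larger magnetization stiffens the fluctuations, because stiffening one branch of fluctuations can lower the exponent. We then derive bounds for the susceptibility ratio $\chi_1/\chi_2$, which the measurements of Ref.~\cite{Schultz} left undetermined. The work is analytical, and the results are exact statements about the following model.

The uniform magnetization minimizes
\begin{equation}
F=\tfrac12\sum_{i=1}^3 r_iM_i^2+\tfrac14uM^4-\mathbf H\cdot\mathbf M ,\qquad 0\le r_1\le r_2\le r_3,\quad u>0 .
\end{equation}
The principal susceptibilities are $\chi_i=1/r_i$, so $\mathbf e_1$ is the easy axis, and $r_1=0$ is the quantum critical point. The minimum is unique since $F$ is strictly convex. We write $m=uM^2$, $\mathbf v=\mathbf M/M$, $y_i=v_i^2$ and $a_i=r_i+m$. The equation of state and the Hessian of $F$ are
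\begin{equation}
H_i=a_iM_i,\qquad uH^2=m\sum_iy_ia_i^2,\qquad R=\mathrm{diag}(a_1,a_2,a_3)+2m\,\mathbf v\mathbf v^{T}.
\label{state}
\end{equation}
The eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$ of $R$ are the masses of the three branches of fluctuations. For $H>0$ we have $\lambda_1\ge m>0$. In suitable units the temperature dependent part of the resistivity is
\begin{equation}
\begin{aligned}
\Delta\rho&=\rho(T,\mathbf H)-\rho_0(\mathbf H)=\sum_lf(\lambda_l),\qquad
f(\lambda)=\int_0^\infty d\omega\,\Phi(\omega/T)K_\lambda(\omega),\\
K_\lambda(\omega)&=\int_0^\infty dq\,q^z\,\mathrm{Im}\frac1{\lambda+q^2-i\omega/q^{z-2}},\qquad
\Phi(x)=\frac{x}{4\sinh^2(x/2)} .
\end{aligned}
\label{model}
\end{equation}
We treat two cases. The case $z=3$ is the usual theory of a clean metal \cite{UedaMoriya}, whose isotropic self-consistent form was applied to ${\rm CaRuO_3}$ in Ref.~\cite{Zarzycki}. In the case $z=2$ the damping stays finite at $q=0$, as it can when the magnetization is not conserved \cite{Damping}, and disorder removes the small-angle factor from the scattering rate \cite{Patel}. At $R=0$ one has $\Delta\rho\propto T^{2-1/z}$, that is, $T^{5/3}$ or $T^{3/2}$. For $\lambda_1>0$ and $T\to0$ one has $\Delta\rho\propto T^2\sum_l\lambda_l^{-1/2}$. The parameters $r_i$ and $u$ are independent of temperature, and the exponent is defined by
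\begin{equation}
\gamma(T,\mathbf H)=\frac{\partial\ln\Delta\rho}{\partial\ln T}.
\end{equation}

\section{Calculations}

Our main result consists of two statements. They hold for $z=2$ and $z=3$, for all $T>0$ and $H>0$, and for all allowed $r_i$ and $u$.

(A) \emph{Along any fixed direction, $\gamma$ increases strictly and $\Delta\rho$ decreases strictly with $H$.}

(B) \emph{At fixed $H$, every field direction $\mathbf n$ obeys}
\begin{equation}
\gamma(\mathbf e_3)\le\gamma(\mathbf n)\le\gamma(\mathbf e_1),\qquad
\Delta\rho(\mathbf e_1)\le\Delta\rho(\mathbf n)\le\Delta\rho(\mathbf e_3).
\label{main}
\end{equation}
\emph{The bounds set by $\mathbf e_1$ (by $\mathbf e_3$) are reached only if $\mathbf n$ lies in the eigenspace of $r_1$ (of $r_3$). When the field turns in a principal plane from $\mathbf e_j$ to $\mathbf e_i$ with $r_i<r_j$, $\gamma$ increases strictly and $\Delta\rho$ decreases strictly.}

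We first separate the dependence on temperature from the dependence on field. Next we find how $R$ changes with the field. We then treat the resistivity, and finally the exponent. By the \emph{slope} of a positive function we mean its slope on a log-log plot. We use the divided difference $\phi[x,x']=[\phi(x')-\phi(x)]/(x'-x)$, with $\phi[x,x]=\phi'(x)$.

An integration by parts and the standard integral $\int_0^\infty dx\,\sin(x\tau)/(e^x-1)=\frac\pi2\coth\pi\tau-\frac1{2\tau}$ give
\begin{equation}
\int_0^\infty d\omega\,\Phi(\omega/T)\sin\omega\tau=\pi T\,p(2\pi T\tau),\qquad
p(t)=\frac{d}{dt}\Big(\frac t2\coth\frac t2\Big)=\frac{\sinh t-t}{2(\cosh t-1)}>0 .
\end{equation}
Since $\mathrm{Im}(E-i\omega')^{-1}=\int_0^\infty ds\,e^{-sE}\sin s\omega'$, Eq.~(\ref{model}) becomes
\begin{equation}
\begin{aligned}
f(\lambda)&=\int_0^\infty ds\,k(s)e^{-s\lambda},\qquad
\Delta\rho=\int_0^\infty ds\,k(s)Z(s),\qquad Z(s)=\Tr e^{-sR},\\
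k(s)&=Ts^{-(z+1)/2}\,\Pi(Ts^{z/2}),\qquad
\Pi(x)=\pi\int_0^\infty dq\,q^ze^{-q^2}p\big(2\pi x/q^{z-2}\big).
\end{aligned}
\label{laplace}
\end{equation}
The temperature enters only $k$, and the field enters only $Z$. As $k>0$, we have $f'<0$ and $f''>0$. The integrals may be differentiated freely, because $k=O(s^{-1/2})$ at small $s$ and $Z$ decays exponentially.

The slope of $p$ decreases from 1 to 0. To see this, put $x=t/2$ and write
\begin{equation}
\frac{tp'(t)}{p(t)}=\frac{2x(x\cosh x-\sinh x)}{\sinh x\,(\sinh x\cosh x-x)}
=\frac{\sum_{n\ge2}32n(n-1)\,x^{2n}/(2n)!}{\sum_{n\ge2}(9^n-1-8n)\,x^{2n}/(2n)!}.
\end{equation}
The ratio of the lower to the upper coefficient is $\sum_{j\ge2}8^{j-2}\binom nj/\binom n2$. It equals 1 at $n=2$ and increases with $n$. A quotient of power series with positive coefficients decreases on $x>0$ if the quotient of the coefficients decreases \cite{Biernacki}, which proves the claim.

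The slope $\eta$ of $\Pi$ is a weighted average of the slope of $p$, so $0<\eta<1$. It tends to 1 as $x\to0$ and to 0 as $x\to\infty$. It is also nonincreasing. Indeed, the integrand of $\Pi$, taken with the measure $d\ln q$, is jointly log-concave in $(\ln x,\ln q)$, and integration over one variable preserves log-concavity \cite{Prekopa}.

We now follow $R$ when the field grows along a fixed direction $\mathbf n$. Then $uH^2=m/\sum_in_i^2a_i^{-2}$, so $m$ increases with $H$ and can serve as the parameter. From $v_i\propto n_i/a_i$ we obtain $\dot v_i=-v_i\big(a_i^{-1}-\sum_jy_ja_j^{-1}\big)$, where the dot denotes $d/dm$. Thus $|\dot{\mathbf v}|^2$ is the variance of a quantity confined to $(0,1/m]$, and $2m|\dot{\mathbf v}|\le1$. The matrix
\begin{equation}
\dot R=1+2\mathbf v\mathbf v^T+2m(\dot{\mathbf v}\mathbf v^T+\mathbf v\dot{\mathbf v}^T)
\end{equation}
has eigenvalues $1$ and $2\pm(1+4m^2|\dot{\mathbf v}|^2)^{1/2}$, because $\dot{\mathbf v}\perp\mathbf v$. Hence
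\begin{equation}
\dot R>\tfrac12,\qquad \Tr\dot R=5 .
\label{ray}
\end{equation}

To change the direction at fixed $H$ we use the $y_i$ as coordinates. They determine $m$ by Eq.~(\ref{state}), and the signs of the $v_i$ do not affect the masses. Let $i<j$ and let $h$ be the third index. A \emph{transfer} is a change $dy_i=-dy_j=d\zeta>0$. It leaves the masses unchanged if $r_i=r_j$, so we assume $r_i<r_j$. Equation (\ref{state}) gives
\begin{equation}
m'\equiv\frac{dm}{d\zeta}=\frac{m(a_j^2-a_i^2)}{\Omega}>0,\qquad
\Omega=\sum_ly_la_l(a_l+2m)=\mathbf v^TR(R-2m)\mathbf v .
\label{mprime}
\end{equation}
The characteristic polynomial of $R$ is
\begin{equation}
P(x)=\prod_l(x-a_l)\,\Big[1-2m\sum_l\frac{y_l}{x-a_l}\Big].
\end{equation}
At fixed $m$ it changes by $\partial_\zeta P=2m(a_j-a_i)(x-a_h)$. Let $G$ be analytic near the masses, with $G'=\phi$. We differentiate $\Tr G(R)=\oint G\,P'P^{-1}dx/2\pi i$, integrate by parts, and add the effect of $m'$:
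\begin{equation}
\begin{aligned}
\Tr\Big[\phi(R)\frac{dR}{d\zeta}\Big]&=m'\,\Tr\big[\phi(R)(1+2\mathbf v\mathbf v^T)\big]-2m(a_j-a_i)D(\phi),\\
D(\phi)&=\oint\frac{dx}{2\pi i}\,\frac{(x-a_h)\phi(x)}{P(x)} .
\end{aligned}
\label{transfer}
\end{equation}
Here $D(\phi)$ is the second divided difference of $(x-a_h)\phi(x)$ at the three masses.

Only two kinds of transfer are needed. The \emph{first kind} has $(i,j)=(1,2)$ and any $y_3$. The eigenvalues of a positive rank-one perturbation interlace the unperturbed ones \cite{Bhatia}, so $\lambda_2\le a_3\le\lambda_3$. The product rule for divided differences then gives
\begin{equation}
D(\phi)=\vartheta\,\phi[\lambda_1,\lambda_3]+(1-\vartheta)\,\phi[\lambda_1,\lambda_2],\qquad
\vartheta=\frac{\lambda_3-a_3}{\lambda_3-\lambda_2}\in[0,1],
\label{first}
\end{equation}
where $\vartheta$ is arbitrary if $\lambda_2=\lambda_3$. The \emph{second kind} has $y_h=0$, so that the field lies in a principal plane. Then $a_h$ is one of the masses. Calling the other two $\lambda_-\le\lambda_+$, we have
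\begin{equation}
D(\phi)=\phi[\lambda_-,\lambda_+].
\label{second}
\end{equation}
In this case the field turns monotonically toward $\mathbf e_i$, since both factors in $|H_j/H_i|=(a_j/a_i)(y_j/y_i)^{1/2}$ decrease.

Any direction is carried to $\mathbf e_1$ by a transfer of the first kind that empties $y_2$, followed by one of the second kind that empties $y_3$. It is reached from $\mathbf e_3$ by a transfer of the second kind in the plane $(2,3)$, followed by one of the first kind. Therefore (B), with its cases of equality, follows once we show that both kinds of transfer strictly lower $\Delta\rho$ and strictly raise $\gamma$.

For the resistivity this is now immediate. We have $d\Delta\rho=\Tr[f'(R)\,dR]$ with $f'<0$, so Eq.~(\ref{ray}) gives the statement about $\Delta\rho$ in (A). Since $f''>0$, Eqs.~(\ref{first}) and (\ref{second}) give $D(f')>0$. Both terms of Eq.~(\ref{transfer}) are then negative, which gives the statement about $\Delta\rho$ in (B). The extremes at fixed $M$ could also be obtained from the classical majorization theorems for sums of Hermitian matrices \cite{Bhatia}.

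The exponent is harder, because it is not a monotonic function of the masses. For example, the masses $(\lambda,\lambda,\lambda_3)$ give the same $\gamma$ at $\lambda_3=\lambda$ as for $\lambda_3\to\infty$, where the third branch stops scattering. We shall see that $\gamma$ rises at first with $\lambda_3$, so it must fall later.

Let $\mu(s)=k(s)Z(s)/\Delta\rho$, which is a probability density, and let $g(s)=1+\eta(Ts^{z/2})$. By Eq.~(\ref{laplace}), $\gamma=\int ds\,\mu g$. Its variation with $R$ is
\begin{equation}
d\gamma=\Tr[w(R)\,dR],\qquad
w(x)=\int_0^\infty ds\,\mu(s)\,[\gamma-g(s)]\,\frac{se^{-sx}}{Z(s)} .
\label{w}
\end{equation}
The function $\gamma-g(s)$ is nondecreasing and not constant, and its mean is zero. It therefore changes sign once, from negative to positive, at some $s_0>0$. We use this in two ways, both familiar from the theory of total positivity \cite{Karlin}.

First, the derivative of $e^{s_0x}w(x)$ is negative, since its integrand has the sign of $-(s-s_0)(\gamma-g)$. Consequently
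\begin{equation}
w(x)\ge0\quad\Longrightarrow\quad w[x,x']<0\ \text{ for all }x'\ge x .
\label{down}
\end{equation}

Second, $J(s)=\int_s^\infty ds'\mu\,(\gamma-g)$ is positive for all $s>0$. An integration by parts gives, for $x\ge\lambda_1$,
\begin{equation}
w(x)=\int_0^\infty ds\,J(s)\,c_s(x),\qquad
c_s(x)=\frac{\partial}{\partial s}\frac{se^{-sx}}{Z(s)}=\frac{e^{-t}(1+\bar t-t)}{\tilde Z}.
\label{J}
\end{equation}
Here $t=s(x-\lambda_1)\ge0$, $\tilde Z=e^{s\lambda_1}Z\ge1$, and $\bar t\ge0$ is the mean of $s(\lambda_l-\lambda_1)$ with weights $e^{-s\lambda_l}/Z$. Note that $c_s(\lambda_1)>0$, so $w(\lambda_1)>0$, as claimed in the example above. From Eq.~(\ref{J}),
\begin{equation}
\Tr c_s(R)=1,\qquad c_s(x)\ge-e^{-2},\qquad
(x-\lambda_1)\,c_s'(x)\le\max_{t\ge0}\,t(t-2)e^{-t}<0.16 .
\label{cbounds}
\end{equation}
The maximum is reached at $t=2+\sqrt2$.

For a symmetric matrix $B\ge\beta$, the first two relations give $\Tr[c_s(R)B]\ge\beta-e^{-2}(\Tr B-3\beta)$. Applying this to Eq.~(\ref{ray}) and to $1+2\mathbf v\mathbf v^T$, we find
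\begin{equation}
\Tr[c_s(R)\dot R]\ge\tfrac12-\tfrac72e^{-2}>0.02,\qquad
\Tr\big[c_s(R)(1+2\mathbf v\mathbf v^T)\big]\ge1-2e^{-2}>0.72 .
\label{margin}
\end{equation}
Since $J>0$, the first inequality gives $\dot\gamma>0$ and completes the proof of (A).

The second inequality shows that for $\phi=w$ the first term of Eq.~(\ref{transfer}) is positive. For a transfer of the first kind, $w(\lambda_1)>0$ and Eqs.~(\ref{first}) and (\ref{down}) give $D(w)<0$, so $\gamma$ increases. The same argument covers a transfer of the second kind when $\lambda_-=\lambda_1$. This already settles the uniaxial case $r_2=r_3$. What remains is a transfer of the second kind in which the softest branch is perpendicular to the plane of rotation. We divide it into two cases.

Suppose first that $\lambda_->1.6\lambda_1$. By Eqs.~(\ref{mprime}), (\ref{transfer}), (\ref{second}) and (\ref{J}),
\begin{equation}
\frac{d\gamma}{d\zeta}=m'\int_0^\infty ds\,J(s)\Big\{\Tr\big[c_s(R)(1+2\mathbf v\mathbf v^T)\big]-\frac{2\Omega}{a_i+a_j}\,c_s[\lambda_-,\lambda_+]\Big\}.
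\label{bracket}
\end{equation}
We have $a_i+a_j=\lambda_++\lambda_--2m>0$, and $\mathbf v$ lies in the plane spanned by the eigenvectors of $\lambda_\pm$. Equation (\ref{mprime}) therefore gives $\Omega\le\lambda_+(\lambda_+-2m)$, and
\begin{equation}
\frac{2\Omega}{a_i+a_j}\le\frac{2\lambda_+^2}{\lambda_++\lambda_-}\le\lambda_-+2(\lambda_+-\lambda_-).
\end{equation}
If $c_s(\lambda_+)\ge0$, then $c_s$ decreases on $[\lambda_1,\lambda_+]$ and the last term in Eq.~(\ref{bracket}) is positive. If $c_s(\lambda_+)<0$, Eq.~(\ref{cbounds}) gives
\begin{equation}
(\lambda_+-\lambda_-)\,c_s[\lambda_-,\lambda_+]\le e^{-2},\qquad
\lambda_-\,c_s[\lambda_-,\lambda_+]\le\frac{0.16\,\lambda_-}{\lambda_--\lambda_1}<0.16\times\frac83 .
\end{equation}
The subtracted quantity is then at most $0.427+0.271<0.72$. By Eq.~(\ref{margin}) the braces in Eq.~(\ref{bracket}) are positive for every $s$, and $\gamma$ increases.

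Suppose next that $\lambda_-\le1.6\lambda_1$. By Eq.~(\ref{down}) it is enough to show that
\begin{equation}
w(x)>0\quad\text{for }\lambda_1\le x\le1.6\lambda_1 .
\label{window}
\end{equation}
Equation (\ref{w}) can be written as $w(x)=|f'(x)|(\gamma-\tilde\gamma)/\Delta\rho$, where $\tilde\gamma=\partial\ln|f'(x)|/\partial\ln T$. By Eq.~(\ref{model}), $\gamma$ and $\tilde\gamma$ are averages of the same increasing function of $\omega$, namely $(\omega/T)\coth(\omega/2T)-1$. The weights are $\Phi\sum_lK_{\lambda_l}$ for $\gamma$ and $-\Phi\,\partial_xK_x$ for $\tilde\gamma$. If the ratio of the second weight to the first decreases strictly with $\omega$, then $\tilde\gamma<\gamma$.

Let $S(\lambda)$ and $\tilde S(\lambda)$ be the slopes of $K_\lambda$ and $-\partial_\lambda K_\lambda$ as functions of $\omega$. The slope of $\sum_lK_{\lambda_l}$ is a weighted average of the $S(\lambda_l)$. Equation (\ref{window}) thus follows if, at every $\omega$,
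\begin{equation}
S(\lambda)\text{ increases with }\lambda\qquad\text{and}\qquad\tilde S(x)<S(x/1.6).
\label{slopes}
\end{equation}

For $z=2$, put $b=\lambda/\sqrt{\lambda^2+\omega^2}$. Then
\begin{equation}
\begin{aligned}
K_\lambda&=\frac{\pi}{2\sqrt2}\Big(\sqrt{\lambda^2+\omega^2}-\lambda\Big)^{1/2},&
-\partial_\lambda K_\lambda&=\frac{K_\lambda}{2\sqrt{\lambda^2+\omega^2}},\\
S&=\frac{1+b}2,& \tilde S&=S-(1-b^2).
\end{aligned}
\end{equation}
Clearly $S$ increases with $\lambda$. If $b$ belongs to $x$, the value belonging to $x/1.6$ is $b\,[1+1.56(1-b^2)]^{-1/2}\ge b-0.78(1-b^2)$. Hence $S(x/1.6)-\tilde S(x)\ge0.61(1-b^2)>0$.

For $z=3$, we have $K_\lambda=(2i)^{-1}\int_{-\infty}^\infty dq\,q^4/(q^3+\lambda q-i\omega)$, with symmetric limits. Define $\epsilon\in(0,1)$ by $\epsilon(1-\epsilon)^{-3/2}=\omega\lambda^{-3/2}$. The only pole in the lower half plane is $q=-i\sqrt{\lambda/(1-\epsilon)}$. Its residue and the $-\lambda/q$ tail of the integrand give
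\begin{equation}
K_\lambda=\frac{\pi\lambda}2\,\frac{\epsilon(1+\epsilon)}{(1-\epsilon)(2+\epsilon)},\qquad
-\partial_\lambda K_\lambda=\frac\pi2\,\frac{\epsilon(2+6\epsilon+\epsilon^2)}{(2+\epsilon)^3}.
\end{equation}
With $d\ln\omega/d\epsilon=(2+\epsilon)/[2\epsilon(1-\epsilon)]$ we find
\begin{equation}
\begin{gathered}
1-S=\frac{\epsilon^2(5+\epsilon)}{(1+\epsilon)(2+\epsilon)^2},\qquad
\tilde S=\frac{8(1-\epsilon)(1+5\epsilon)}{(2+\epsilon)^2(2+6\epsilon+\epsilon^2)},\\
\frac{1-\tilde S}{1-S}=\frac{70+80\epsilon+11\epsilon^2+\epsilon^3}{10+32\epsilon+11\epsilon^2+\epsilon^3}.
\end{gathered}
\label{zthree}
\end{equation}
As $\epsilon$ goes from 0 to 1, $1-S$ increases from 0 to $1/3$ while $(1-S)/\epsilon^2$ decreases. In particular $S$ increases with $\lambda$ and exceeds $2/3$.

Now let $\epsilon$ belong to $x$. If $\epsilon\ge0.4$, the numerator of $\tilde S$ is at most $14.4$ and its denominator exceeds $26$, so $\tilde S(x)<2/3<S(x/1.6)$. If $\epsilon<0.4$, the last ratio in Eq.~(\ref{zthree}) exceeds $4.1$, because $29-51.2\epsilon-34.1\epsilon^2-3.1\epsilon^3>0$. The parameter belonging to $x/1.6$ lies between $\epsilon$ and $1.6^{3/2}\epsilon$. Therefore
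\begin{equation}
1-S(x/1.6)\le1.6^3\,[1-S(x)]<1-\tilde S(x).
\end{equation}
This proves Eq.~(\ref{slopes}) and completes the proof of (B).

The same formulas give the size of the anisotropy. Take a uniaxial crystal with $0<r_1<r_2=r_3$, and let $\kappa=\chi_1/\chi_2$. To order $H^2$, a field along axis $i$ changes $\Delta\rho$ by
\begin{equation}
\delta_i=uH^2\chi_i^2\Big[\sum_lf'(r_l)+2f'(r_i)\Big].
\label{weak}
\end{equation}
The ratio of the easy-axis change to the hard-axis change is thus
\begin{equation}
Q\equiv\frac{\delta_1}{\delta_2}=\kappa^2\,\frac{3\xi+2}{\xi+4},\qquad\xi=\frac{f'(r_1)}{f'(r_2)} .
\end{equation}
In $|f'(\lambda)|=\int d\ln s\;s^2k(s)e^{-s\lambda}$ we rescale $s$ by $\lambda$. This shows that $-d\ln|f'|/d\ln\lambda$ is an average of the slope of $s^2k$, which is $(3-z)/2+z\eta/2$. Since $0<\eta<1$, we get $\kappa^{(3-z)/2}<\xi<\kappa^{3/2}$. Hence at every temperature
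\begin{equation}
\kappa^2\,\frac{3\kappa^{(3-z)/2}+2}{\kappa^{(3-z)/2}+4}\;<\;Q\;<\;\kappa^2\,\frac{3\kappa^{3/2}+2}{\kappa^{3/2}+4}.
\label{Q}
\end{equation}
Both bounds are sharp. The upper one is approached as $T\to0$, where $\eta\to1$, and the lower one for $T\gg r_2^{z/2}$, where $\eta\to0$.

Finally, we compare directions at equal magnetization, for any $r_i$ and any $M>0$:
\begin{equation}
\Delta\rho(\sqrt3M\mathbf v)<\Delta\rho(M\mathbf e_1)\le\Delta\rho(M\mathbf v).
\label{equalM}
\end{equation}
The second inequality follows from Eq.~(\ref{transfer}) without the $m'$ term, and it is strict unless $\mathbf v$ is an easy direction. The first follows from $R(\sqrt3M\mathbf v)\ge\mathrm{diag}(r_i)+3m\ge R(M\mathbf e_1)$, the traces being unequal. The factor $\sqrt3$ cannot be reduced, since for $\mathbf v=\mathbf e_2$ and $r_2,r_3\to\infty$ both states have a single finite mass, $r_1+3m$.

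\section{Discussion}

The ordering of exponents observed in Ref.~\cite{Schultz} is a necessary consequence of the model, whichever of the two critical exponents applies and whatever the parameters. The model also covers the directions that were not compared. For uniaxial anisotropy $\gamma$ is a strictly monotonic function of the angle between the field and the easy axis. In the films this axis lies in the (100) plane, at $45^\circ$ to the normal. At any field strength, the only extrema of $\gamma$ and $\Delta\rho$ should then be at $\theta=\pi/4+n\pi/2$ for rotation about (100), and at $\theta=n\pi/2$ for rotation about (010), with $\theta$ measured from the normal. These are the angles at which the extrema of the magnetoresistance (MR) were found.

The FL range behaves in the same way. Let its upper end be the lowest temperature at which $\gamma$ falls to a chosen value between $2-1/z$ and $2$. By (A) this temperature rises with field, as observed \cite{Schneider,Zarzycki}. By (B) it should be highest along the easy axis.

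Equation (\ref{Q}) turns the MR into a measurement of the susceptibility ratio. The coupling $u$, the damping and the overall scale of the resistivity all drop out, and no Hall coefficient is needed. As an illustration, a value $Q=2$ would imply $1.30<\chi_1/\chi_2<1.37$ for $z=2$, and $1.30<\chi_1/\chi_2<1.42$ if $z$ is left open. Note that $Q$ refers to the MR after subtraction of its $T\to0$ limit.

In Ref.~\cite{Schultz} the MR was attributed to the magnitude of the magnetization. Spin fluctuations predict more than this. By Eq.~(\ref{equalM}) the easy axis is more effective even at equal $M$, and by Eq.~(\ref{Q}) $Q$ exceeds the value $\kappa^2$ that an MR proportional to $M^2$ would give. An independent measurement of $\mathbf M$ would distinguish the two pictures.

The positive MR seen below about 10 K cannot come from $\Delta\rho$, by (A). It can come from an increase of $\rho_0$, which the model does not calculate. In that case the total MR changes sign exactly once as $T$ rises. The reason is that the negative part, $\int ds\,k\,(Z_{H=0}-Z_H)$, grows strictly from zero to infinity with $T$. If the increase of $\rho_0$ is proportional to $M^2$ with an isotropic coefficient, Eq.~(\ref{weak}) shows that in weak fields the sign change occurs at the lowest temperature for the easy axis. A dependence of this temperature on the field direction was noted in Ref.~\cite{Schultz}, and the predicted order can be checked.

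The results have definite limits. Our exponent is defined with the true residual resistivity. A straight-line fit of $\ln\Delta\rho$ against $\ln T$ over a fixed window is an average of $\gamma$ with positive weights, so it obeys the same inequalities. We have not proved them for fits in which $\rho_0$ is a free parameter. The model omits the thermal shift of the masses, of order $T^{1+1/z}$, which is small compared with the crossover scale $T^{2/z}$ only at low temperature \cite{Millis}. It also omits orbital MR, dependence on the current direction, anisotropy and field dependence of the damping and of the coupling to the carriers, and the nonanalytic terms of clean ferromagnets \cite{Brando}. The $r_i$ are inputs, so the location of the easy axis is not explained. Other accounts of the unusual transport in ${\rm CaRuO_3}$ exist \cite{Dang}, and agreement with (A) and (B) does not exclude them. A violation of (A), (B) or Eq.~(\ref{Q}), on the other hand, would exclude both spin fluctuation models for every choice of their parameters.

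\end{document}
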